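\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A threshold for the one-atom maser]{A threshold for the one-atom maser without the rotating-wave approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Repeated interactions, one-atom maser, quantum Rabi model, non-equilibrium steady states, entropy production}

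\begin{abstract}
We study a one-mode cavity crossed by a regular beam of finite-level atoms with the full dipole interaction. The coupling strength, the atomic Hamiltonian and the faithful state of the incoming atoms are arbitrary. For almost every passage time, the long-time behaviour is decided by one explicit number $\nu$. If $\nu<0$, every initial state converges to a unique steady state, whose photon distribution has a power tail with exponent $\nu$. If $\nu\geq0$, there is no steady state. For $\nu>0$ the photon number grows linearly, with a Gamma limit law of shape $\nu$. For thermal two-level atoms with Rabi coupling, the threshold is $4\lambda^2=\epsilon E\tanh(\beta E/2)$, and the cavity does not thermalize on either side of it. We prove that the same threshold governs a weakly leaking cavity, and we find the asymptotic energy and entropy production of the ideal one.
\end{abstract}

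\maketitle
\tableofcontents

\section{Model and Results}

\subsection{The Model}

The cavity is a harmonic oscillator of frequency $\epsilon>0$. We write $b,b^*$ for its annihilation and creation operators, $N=b^*b$ and $x=b+b^*$. An atom has Hilbert space $\C^d$, Hamiltonian $h$ and dipole operator $D$. These are Hermitian matrices, and $D$ is not a multiple of the identity.

The atoms arrive one after another. Each enters in the same state $\rho$, stays for a time $\tau$, and leaves as the next one enters. During a passage the Hamiltonian is
\begin{equation}\label{H}
H=\epsilon N\otimes1+1\otimes h+x\otimes D .
\end{equation}
It is self-adjoint on the domain of $N$ and has compact resolvent. We usually omit tensor signs. The symbol $\langle\cdot\rangle$ denotes the expectation, or partial expectation, in $\rho$.

If $[h,D]=0$, the atoms are \emph{rigid}: they displace the field and make no transitions. This is the soluble model of Nachtergaele, Vershynina and Zagrebnov \cite{NVZ}, who left the case of \emph{soft} atoms as a problem. Here no relation between $h$ and $D$ is assumed, and no parameter in \eqref{H} is small.

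\subsection{Dynamics of the Ideal Cavity}

A state $\omega$ of the cavity always means a density matrix, and $\omega(A)=\Tr\omega A$. Let $U=e^{-i\tau H}$. One passage acts on states and on observables by
\[
\cL(\omega)=\Tr_{\C^d}\,U(\omega\otimes\rho)U^*,\qquad \Phi(A)=\langle U^*(A\otimes1)U\rangle .
\]
We are interested in $\omega_n=\cL^n(\omega_0)$ for large $n$.

The general theory of repeated interactions, reviewed in \cite{BJM}, mostly concerns finite-dimensional systems. For a cavity, the rigorous results known to us use an explicit formula for $U$. With rigid atoms the mean photon number grows linearly \cite{NVZ}. The standard theory of the one-atom maser \cite{FJM} replaces \eqref{H} by its rotating-wave approximation, the Jaynes--Cummings Hamiltonian. For that model, in the non-resonant case, Bruneau and Pillet \cite{BP} and Bruneau \cite{Br} proved that atoms at positive temperature drive the cavity to a Gibbs state, whatever the coupling strength. Without the approximation there are perturbative calculations \cite{DSG}, and unbounded energy growth has recently been observed numerically at strong coupling \cite{CRGFB}.

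Let $D=\sum_jd_jP_j$ be the spectral decomposition, and set $h_0=\sum_jP_jhP_j$. Define
\[
V=\langle D^2\rangle-\langle D\rangle^2,\qquad Q=\langle h_0\rangle-\langle h\rangle .
\]
Thus $V$ is the variance of the dipole, and $Q$ is the mean energy that a measurement of the dipole gives to an atom. For $V>0$ put
\begin{equation}\label{a-nu}
a=\frac{2V}{\epsilon^2}(1-\cos\epsilon\tau),\qquad \nu=1-\frac{\epsilon Q}{2V}.
\end{equation}
For $\nu>0$ let $\Gamma_\nu$ be the law with density $y^{\nu-1}e^{-y}/\Gamma(\nu)$ on $(0,\infty)$. Let $\Gamma_0$ be the point mass at zero.

We call $\tau$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] For each $\delta>0$ there is $c_\delta>0$ such that $|\sin(q\epsilon\tau)|\geq c_\delta q^{-1-\delta}$ for all integers $q\geq1$.
\item[(A2)] $\tau(E_1-E_2+E_3-E_4)\notin2\pi\mathbb Z\setminus\{0\}$ for all eigenvalues $E_1,\dots,E_4$ of $H$.
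\end{itemize}
Condition (A1) holds almost everywhere by the Borel--Cantelli lemma, and (A2) excludes countably many values. Hence almost every $\tau$ is admissible.

\begin{theorem}\label{thm-main}
Let $\rho$ be faithful and $\tau$ admissible.

{\rm(i)} If $\nu<0$, there is a unique invariant state $\omega_\infty$. It is faithful, and $\|\omega_n-\omega_\infty\|_1\to0$ for every initial state. There is $C\in(0,\infty)$ such that
\begin{equation}\label{tail}
\omega_\infty(N\geq m)\sim C\,m^{\nu},\qquad m\to\infty .
\end{equation}

{\rm(ii)} If $\nu\geq0$, there is no invariant state. For every initial state, the law of $N/(an)$ in $\omega_n$ converges to $\Gamma_\nu$. If $\omega_0(N^k)<\infty$ for an integer $k\geq1$, then
\begin{equation}\label{moments}
\lim_{n\to\infty}\frac{\omega_n(N^k)}{(an)^k}=\nu(\nu+1)\cdots(\nu+k-1).
\end{equation}
\end{theorem}

Rigid atoms have $Q=0$ and $\nu=1$. For the model of \cite{NVZ} one has $V=\lambda^2p(1-p)$, and $a$ is the growth rate found there. The main new example is the quantum Rabi model,
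\begin{equation}\label{Rabi}
h=\tfrac E2(\sigma^z+1),\qquad D=\lambda\sigma^x,\qquad \rho=\operatorname{diag}(p,1-p),
\end{equation}
with $E>0$ and $\lambda\neq0$. Here $V=\lambda^2$ and $Q=E(1-2p)/2$. At inverse temperature $\beta$ one has $1-2p=\tanh(\beta E/2)$.

\begin{corollary}
For \eqref{Rabi}, with $0<p<1$ and $\tau$ admissible, a steady state exists if and only if
\[
4\lambda^2<\epsilon E(1-2p).
\]
Its tail exponent is $\nu=1-\epsilon E(1-2p)/(4\lambda^2)$. Its mean photon number is finite if and only if $8\lambda^2<\epsilon E(1-2p)$. When there is no steady state and $\omega_0(N)<\infty$,
\[
\lim_{n\to\infty}\frac{\omega_n(N)}n=\frac{1-\cos\epsilon\tau}{2\epsilon^2}\,\bigl(4\lambda^2-\epsilon E(1-2p)\bigr).
\]
\end{corollary}

In particular, the convergence to a Gibbs state proved in \cite{BP,Br} fails for the full interaction at every nonzero coupling. Neither the threshold nor the exponent depends on $\tau$.

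The threshold persists for pure atomic states.

\begin{theorem}\label{thm-pure}
Consider \eqref{Rabi} with $p=0$ or $p=1$. Fix $\epsilon,\lambda,\tau$ such that {\rm(A1)} holds and $e^{i\epsilon\tau}$ is transcendental. For all but countably many $E$ the following is true. If $\nu\geq0$, the conclusions of Theorem \ref{thm-main}{\rm(ii)} hold. If $\nu<0$, invariant states exist, and each satisfies \eqref{tail}.
\end{theorem}

So even ground-state atoms pump the cavity without limit once $4\lambda^2>\epsilon E$. The energy is supplied by the work of moving them in and out. This value of $\lambda$ is also the zero-temperature critical coupling of the Dicke model with counter-rotating terms \cite{HL}.

\begin{remark}
Gamma limits and power tails are known for classical Markov chains with asymptotically vanishing drift, starting with Lamperti \cite{La}; see \cite{DKW}. In our model the photon number is not a Markov chain, since $\cL$ is not gauge covariant. Moreover, at field amplitude $r$ the drift of $N$ contains oscillating terms of order $r^{1/2}$, while the threshold depends on a mean drift of order one. Our main task is to remove these oscillations and to control their second-order effect. We do so with operator-valued correctors, in the spirit of the perturbed test functions of \cite{PSV}.
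\end{remark}

\subsection{Dynamics of the Open Cavity}

As in \cite{NVZ}, let photons leave and enter the cavity during the passages, at rates $\sigma_-=\gamma(1+n_{\rm e})$ and $\sigma_+=\gamma n_{\rm e}$. The environmental photon number $n_{\rm e}\geq0$ is fixed. Observables evolve under the completely positive semigroup $T^\gamma_t$ with generator $i[H,\cdot]+\gamma\cD$, where
\[
\cD A=(1+n_{\rm e})\bigl(b^*Ab-\tfrac12\{b^*b,A\}\bigr)+n_{\rm e}\bigl(bAb^*-\tfrac12\{bb^*,A\}\bigr).
\]
The one-step map is $\Phi_\gamma(A)=\langle T^\gamma_\tau(A\otimes1)\rangle$.

\begin{theorem}\label{thm-open}
Let $\rho$ be faithful and $\tau$ admissible. For $0<\gamma\leq1$ the map $\Phi_\gamma$ has an invariant state. Any choice $\omega^\gamma$ of such states satisfies
\[
\lim_{\gamma\to0}\gamma\tau\,\omega^\gamma(N)=a\max(\nu,0).
\]
If $\nu\geq0$, the law of $\gamma\tau N/a$ in $\omega^\gamma$ converges to $\Gamma_\nu$, together with all moments. If $\nu<0$, then $\|\omega^\gamma-\omega_\infty\|_1\to0$.
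\end{theorem}

Section \ref{sec-ideal} constructs the correctors and proves Theorems \ref{thm-main} and \ref{thm-pure}. Section \ref{sec-open} treats the open cavity, and Section \ref{sec-entropy} the energy and entropy balance. Section \ref{sec-remarks} lists what remains open. Two analytic lemmas are proved in the Appendix.

\section{The Ideal Cavity: Effective Dynamics at Large Photon Number}\label{sec-ideal}

In all proofs we choose the unit of time so that $\epsilon=1$. Until Lemma \ref{lem-mixing} we use only (A1) and $V>0$. Let
\[
\cA f(y)=a\bigl(yf''(y)+\nu f'(y)\bigr).
\]
This is the generator of a squared Bessel process, up to a change of time scale.

Given a compact set $\cK\subset(0,\infty)$ and self-adjoint operators $A_R$, we write $A_R=\cO(R^{-s})$ if
\[
\pm A_R\leq CR^{-s}\,\mathbf 1_J(N/R)+CR^{-L}
\]
for large $R$, for every neighbourhood $J$ of $\cK$ and every $L$, with $C=C(J,L)$. All our results follow from the next statement.

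\begin{proposition}\label{prop-key}
Let $f$ be real and smooth on $[0,\infty)$, with $\cK=\operatorname{supp}f'$ compact in $(0,\infty)$. Put $\theta=1/50$. There are bounded self-adjoint operators $X_R$ such that
\begin{align*}
X_R&=f(N/R)+\cO(R^{-\theta}),\\
R\bigl(\Phi(X_R)-X_R\bigr)&=(\cA f)(N/R)+\cO(R^{-\theta}).
\end{align*}
\end{proposition}

\subsection{Expansion around rigid atoms}

For $k\in\C$ let $W(k)=\exp(kb^*-\bar kb)$ and $e_k(z)=\exp(2i\Im(k\bar z))$. Weyl quantization is the linear map with $\Op(e_k)=W(k)$. The Weyl relations give
\begin{align*}
W(k)\Op(B)&=\Op\bigl(e_k\,B(\cdot-k/2)\bigr),\\
\Op(B)W(k)&=\Op\bigl(e_k\,B(\cdot+k/2)\bigr),\\
e^{itN}\Op(B)e^{-itN}&=\Op\bigl(B(e^{-it}\cdot)\bigr).
\end{align*}
We use the same letter for a map on operators and for the induced map on symbols.

Put $r=\sqrt R$, $F(z)=f(|z|^2/r^2)$ and $z=|z|e^{i\psi}$. Symbols may depend on $r$ and may be matrix valued. We use the following terms.
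\begin{itemize}
\item $X\lesssim Y$ means $X\leq C_\delta r^\delta Y$ for every $\delta>0$. A symbol $B$ is $O(r^s)$ if $\sup|\partial^\alpha B|\lesssim r^s$ for every $\alpha$.
\item $B$ is \emph{negligible} if all its Schwartz seminorms decay faster than every power of $r$.
\item $B$ is \emph{localized} if $|\partial^\alpha B(z)|\leq C(r+|z|)^{-L}$ whenever $|z|^2/r^2\notin J$, for all $\alpha$, $L$ and neighbourhoods $J$ of $\cK$.
\item $B$ has \emph{frequencies in} $\Sigma$ if, up to a negligible symbol, it is a superposition of the $e_k$ with $k\in\Sigma$. It has \emph{bounded frequencies} if $\Sigma$ can be taken to be a fixed disc.
\end{itemize}
For example, $\nabla F$ is localized, is $O(r^{-1})$, and has frequencies in $|k|\leq r^{-9/10}$.

Let $H_0=N+h_0+xD$, $u(t)=1-e^{it}$ and $u=u(\tau)\neq0$. Completing the square, as in \cite{NVZ}, gives
\begin{equation}\label{rigid-U}
e^{-itH_0}=e^{-itN}\,W(Du(t))\,m(t),
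\end{equation}
where $m(t)$ is a smooth unitary matrix commuting with $D$, and $m(0)=1$. For $c\neq0$ let $h_c=\sum_{d_l-d_j=c}P_jhP_l$ and $h_c(t)=m(t)^*h_cm(t)$. Sums over $c$ always run over the finitely many nonzero differences of eigenvalues of $D$. We have $h_c(t)D=(D+c)h_c(t)$, $\sum_c\langle h_c\rangle=-Q$, and
\begin{equation}\label{interaction}
e^{itH_0}(h-h_0)e^{-itH_0}=\sum_ch_c(t)\,W(cu(t)).
\end{equation}
The commutator with \eqref{interaction}, multiplied by $i$, acts on symbols as
\[
C_tB(z)=i\sum_ce_{cu(t)}(z)\Bigl[h_c(t)B\bigl(z-\tfrac c2u(t)\bigr)-B\bigl(z+\tfrac c2u(t)\bigr)h_c(t)\Bigr].
\]
For scalar $B$ put $\Psi_sB(z)=B(e^{-is}(z+Du(s)))$. The Dyson expansion of $T_s=e^{isH}\cdot e^{-isH}$ reads
\begin{equation}\label{Dyson}
T_sB=\Psi_sB+\sum_{m\geq1}\int_{0<t_1<\dots<t_m<s}C_{t_1}\cdots C_{t_m}\Psi_sB\,dt .
\end{equation}
Taking $s=\tau$ and the atomic expectation defines, term by term,
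\[
\Phi=\Phi_0+K,\qquad K=\sum_{m\geq1}K_m .
\]

The maps $C_t$ are bounded in every $C^L$ norm, also after weighting by powers of $1+\operatorname{dist}(z,\operatorname{supp}\nabla F)$. The same is true with any other annulus in place of this support. Thus the series converges and preserves localization. Localization is also preserved by rotations, translations by $o(r)$, convolution with a Schwartz kernel of width $r^{2/5}$, and sums of polynomially many terms. Consequently all correctors and error terms below are localized, and it suffices to estimate them for $|z|$ comparable to $r$.

\begin{lemma}\label{lem-size}
If $\nabla B$ is localized and $O(r^p)$, then
\[
K_1B=O(r^{p-1/2}),\qquad K_2B=O(r^{p-1}),\qquad \sum_{m\geq3}K_mB=O(r^{p-3/2}).
\]
Also $T_sB-\Psi_sB=O(r^{p-1/2})$, uniformly for $0\leq s\leq\tau$.
\end{lemma}

\begin{proof}
Write $B_s=B(e^{-is}\cdot)$ and $k=cu(t)$. The innermost commutator is
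\begin{equation}\label{inner}
\begin{split}
C_t\Psi_sB(z)=i\sum_ce_k(z)\Bigl[&B_s\bigl(z+(D+c)u(s)-\tfrac k2\bigr)\\
&-B_s\bigl(z+Du(s)+\tfrac k2\bigr)\Bigr]h_c(t).
\end{split}
\end{equation}
It involves only differences of $B$ over bounded distances. So the $m$-th integrand in \eqref{Dyson} is a sum of products $\prod_ie_{c_iu(t_i)}(z)$, multiplied by amplitudes whose derivatives of any fixed order in $(t,z)$ have total size $\lesssim C^mr^p$. Differentiation in $z$ preserves this form.

For $m\leq3$ apply Lemma \ref{lem-osc}. For $m>3$ apply it to $t_1,t_2,t_3$ with the other times fixed. The remaining integrations give the summable factor $C^m/(m-3)!$.
\end{proof}

\subsection{Averaging}

Until the end of the proof of Proposition \ref{prop-key} we assume $\langle D\rangle=0$. This restriction is removed there.

Let $D_1,D_2,\dots$ be independent random variables with the law of $D$ in $\rho$. Then
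\[
\Phi_0^nB(z)=\mathbb E\,B(e^{-in\tau}z+S_n),\qquad S_n=\sum_{m=1}^nD_me^{-im\tau}u .
\]
Hence $\Phi_0^ne_k=\varphi_n(k)\,e_{e^{in\tau}k}$, where $\varphi_n(k)=\mathbb E\,e_k(S_n)$.

\begin{lemma}\label{lem-rigid}
On each bounded set of $k$ there are constants $c_0>0$ and $C_\alpha$ such that
\[
|\partial^\alpha\varphi_n(k)|\leq C_\alpha(n+1)^{|\alpha|/2}e^{-c_0n|k|^2},\qquad n\geq0 .
\]
\end{lemma}

\begin{proof}
The function $\varphi_n$ is the product of the factors $\langle e^{is_mD}\rangle$, where $s_m=2\Im(k\bar ue^{im\tau})$. There is $s_*>0$ such that $|\langle e^{isD}\rangle|\leq e^{-Vs^2/4}$ for $|s|\leq s_*$. Since $\tau/\pi$ is irrational, there are $L$ and $c_1>0$ such that every block of $L$ consecutive indices contains an $m$ with $c_1|k|\leq|s_m|\leq s_*$. The product over a block therefore has modulus at most $e^{-c_2|k|^2}$.

Regard $k$ as a point of $\mathbb R^2$. A block product is entire, and its gradient vanishes at zero because $\langle D\rangle=0$. At $k+iy$, with $|y|\leq1$, its modulus is thus at most
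\[
e^{-c_2|k|^2}+C(|k||y|+|y|^2)\leq e^{-c_2|k|^2/2+C'|y|^2}.
\]
Multiply these bounds and use Cauchy's estimates at radius comparable to $(n+1)^{-1/2}$.
\end{proof}

Set
\[
\kappa=r^{-2/5},\qquad n_*=\lceil\kappa^{-2}\log^2r\rceil .
\]
Let $P$ be the Fourier multiplier $\chi(|k|/\kappa)$, where $\chi$ is smooth, equals one on $[0,\frac12]$, and vanishes on $[1,\infty)$. It commutes with $\Phi_0$ and with rotations. Let $\Pi$ be $P$ followed by the average over $\psi$.

Write $[B]$ for the supremum, over circles centred at zero, of the mean of $|B|$ on the circle. The kernel of $P$ is radial and bounded in $L^1$, so $[PB]\leq C[B]$. By Bernstein's inequality, $[PB]\lesssim r^s$ implies $\Pi B=O(r^s)$.

Suppose that $B=O(r^s)$ is localized and has bounded frequencies. By Lemma \ref{lem-rigid}, the multiplier $k\varphi_n(k)$, smoothly cut off to a fixed disc, has a kernel of $L^1$ norm at most $C(n+1)^{-1/2}$. Hence
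\begin{equation}\label{smoothing}
\sup|\partial^\alpha\nabla\Phi_0^nB|\lesssim(n+1)^{-1/2}r^s .
\end{equation}
The same lemma shows that $(1-P)\Phi_0^{n_*}B$ is negligible.

By (A1), any $L$ consecutive multiples of $\tau$ are separated modulo $\pi$ by at least $c_\delta L^{-1-\delta}$. Summing a harmonic series gives, uniformly in $\psi$,
\begin{equation}\label{dioph}
\sum_{n=1}^L\min\bigl(L^{1+\delta},|\sin(\psi+n\tau)|^{-1}\bigr)\leq C_\delta L^{1+2\delta}.
\end{equation}

A \emph{corrector} is a localized symbol $G$ with $\nabla G=O(r^{-3/2})$. It follows that $G=O(r^{-1/2})$. We write $B\approx B'$ if, for some corrector $G$,
\[
B-B'+(\Phi-1)G=O(r^{-41/20}).
\]

\begin{lemma}\label{lem-average}
Let $B=O(r^{-3/2})$ be localized with bounded frequencies, and put
\[
G_B=(1-P)\sum_{0\leq n<n_*}\Phi_0^nB .
\]
If $G_B$ is a corrector and $[PB]\lesssim r^{-19/10}$, then $B\approx\Pi B+KG_B$. If $B=O(r^{-2})$, both conditions hold and $B\approx\Pi B$.
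\end{lemma}

\begin{proof}
The sum telescopes: up to a negligible symbol,
\[
B+(\Phi-1)G_B=PB+KG_B .
\]
Expand $PB=\sum_\ell\beta_\ell(|z|)e^{i\ell\psi}$ and define
\[
G'=\sum_{\ell\neq0}\frac{\beta_\ell(|z|)e^{i\ell\psi}}{1-e^{-i\ell\tau}} .
\]
Then $G'(e^{-i\tau}z)-G'(z)=\Pi B(z)-PB(z)$.

Each angular derivative of $PB$ costs a factor $r\kappa=r^{3/5}$. So the modes with $|\ell|>r^{3/5+\delta}$ are negligible, for every $\delta>0$. For the others, use $|\beta_\ell|\leq[PB]$ and \eqref{dioph}. This gives $\sup|G'|\lesssim r^{-13/10}$. Angular projections preserve the frequency disc $|k|\leq\kappa$. By Bernstein's inequality,
\[
\nabla G'=O(r^{-17/10}),\qquad\nabla^2G'=O(r^{-21/10}).
\]
Since $\langle D\rangle=0$, Taylor's formula gives $\Phi_0G'-G'(e^{-i\tau}\cdot)=O(r^{-21/10})$. Lemma \ref{lem-size} gives $KG'=O(r^{-11/5})$. Thus the corrector $G_B+G'$ proves the first assertion.

If $B=O(r^{-2})$, then \eqref{smoothing} gives $\nabla G_B=O(r^{-8/5})$. Hence $KG_B=O(r^{-21/10})$.
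\end{proof}

\subsection{The effective generator}

The only term of $(\Phi-1)F$ that may exceed $r^{-2}$ is $K_1F$. For its corrector, \eqref{smoothing} is not sufficient. We use the fact that the slowly decaying oscillations occupy a narrow angular sector, which the rotation visits rarely.

We first record a consequence of Lemma \ref{lem-osc}(a). Let $I\subset[0,\tau]$ be a union of boundedly many intervals, and let $g$ be localized with $|g|+|\partial_tg|\lesssim r^s$. Integration over $\psi$ gives
\begin{equation}\label{sector}
\Bigl[\int_Ie_{cu(t)}(z)\,g(t,z)\,dt\Bigr]\lesssim r^s\bigl(|I|\,r^{-1/2}+r^{-1}\bigr).
\end{equation}

\begin{lemma}\label{lem-first}
The symbol $G_1=G_{K_1F}$ is a corrector. Moreover,
\[
[PK_1F]\lesssim r^{-19/10},\qquad \Pi K_1G_1=O(r^{-41/20}).
\]
\end{lemma}

\begin{proof}
By \eqref{inner},
\[
K_1F=\sum_c\int_0^\tau e_{cu(t)}(z)g_c(t,z)\,dt,\qquad|\partial_t^j\partial_z^\alpha g_c|\leq C_{j,\alpha}r^{-1-|\alpha|}.
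\]
The $g_c$ have frequencies in $|k|\leq r^{-9/10}$. Therefore only times with $|cu(t)|\leq2\kappa$ contribute to $PK_1F$, and \eqref{sector} gives the bound on $[PK_1F]$.

\emph{The gradient of $G_1$.} Put $B_n=\Phi_0^nK_1F$. We claim that
\begin{equation}\label{sum-gradient}
\sum_{0\leq n<n_*}|\partial^\alpha B_n(z)|\lesssim r^{-3/2},\qquad|\alpha|\geq1 .
\end{equation}
Let $z'=e^{-in\tau}z$. Since $|S_n|\leq r^{9/10}$ for large $r$, we can expand $g_c(t,z'+S_n)$ to a fixed order with remainder $O(r^{-4})$. Up to this remainder, $B_n(z)$ is a finite linear combination of integrals
\[
\int_0^\tau e_{cu(t)}(z')\,(\partial^\beta\varphi_n)(cu(t))\,(\partial_z^{\beta'}g_c)(t,z')\,dt,\qquad|\beta|=|\beta'| .
\]
Let $\ell_n=(n+1)^{-1/2}\log r$, so that $\ell_n\geq r^{-1/2}$. By Lemma \ref{lem-rigid} we may restrict these integrals to $|u(t)|\leq\ell_n$. This set consists of boundedly many intervals, of length at most $C\ell_n$.

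A derivative in $z$ produces a factor of size $|u(t)|$ or $r^{-1}$. After at least one derivative, the amplitude therefore has supremum and total variation $\lesssim r^{-1}\ell_n$ on this set. Put $\psi_n=\psi-n\tau$. Since $|\cos(t-\psi_n)-\cos\psi_n|\leq|u(t)|$, Lemma \ref{lem-osc}(a) gives
\begin{align*}
|\partial^\alpha B_n(z)|&\lesssim\frac{r^{-1}\ell_n}{r^{1/2}+r(|\cos\psi_n|-\ell_n)_+}\\
&\lesssim\frac{r^{-3/2}}{n+1}\min\bigl((n+1)^{1/2},|\cos\psi_n|^{-1}\bigr).
\end{align*}
Summing over dyadic ranges of $n$ with \eqref{dioph} proves \eqref{sum-gradient}. Thus $G_1$ is a corrector, and so is every partial sum of the $(1-P)B_n$, uniformly.

\emph{The second-order effect.} Let $G$ be a corrector such that $G(e^{-i\tau}\cdot)$ has frequencies in $\Sigma$. In $K_1G$, the integrand with index $c'$ has frequencies in $c'u(t)+\Sigma$. It contributes to $\Pi K_1G$ only if
\begin{equation}\label{resonance}
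\operatorname{dist}(-c'u(t),\Sigma)\leq\kappa .
\end{equation}
If these times are covered by boundedly many intervals of total length $\ell$, then \eqref{sector} gives
\begin{equation}\label{thin}
[PK_1G]\lesssim r^{-2}\ell+r^{-5/2}.
\end{equation}

Split $G_1$ at $n=r^{1/10}$. By Lemma \ref{lem-rigid}, the sum over $n\geq r^{1/10}$ has frequencies in $|k|\leq r^{-1/20}\log r$. For this sum, \eqref{thin} applies with $\ell\lesssim r^{-1/20}$.

For $n<r^{1/10}$ apply \eqref{thin} to each $(1-P)B_n$ separately. Put $\vartheta=(n+1)\tau$. The set $\Sigma$ is now the $r^{-9/10}$-neighbourhood of the circles $|k-ce^{i\vartheta}|=|c|$. So \eqref{resonance} requires, for some $c$,
\[
\bigl|\,|c'+ce^{i\vartheta}-c'e^{it}|^2-c^2\,\bigr|\leq C\kappa .
\]
The expression inside the outer bars is a constant plus a sinusoid in $t$. Its amplitude is $2|c'||c'+ce^{i\vartheta}|\geq2|cc'\sin\vartheta|$. By (A1), the times in question form boundedly many intervals of length
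\[
\ell\leq C(\kappa/|\sin\vartheta|)^{1/2}\lesssim r^{-3/20}.
\]
The sum of \eqref{thin} over $n<r^{1/10}$ is again $\lesssim r^{-41/20}$.
\end{proof}

It remains to compute the averages of the one-step terms. Put $F_1(z)=r^{-2}f'(|z|^2/r^2)$.

\begin{lemma}\label{lem-drift}
We have
\[
\Pi K_1F=-Q(1-\cos\tau)F_1+O(r^{-11/5}),\qquad\Pi K_2F=O(r^{-11/5}).
\]
\end{lemma}

\begin{proof}
Let $g(t)$ and $w(t)$ be complex functions bounded in $C^1$, let $s$ be real, and let $0\leq t_*\leq\tau$. We first show that
\begin{equation}\label{Bessel}
\begin{split}
\Pi\int_0^{t_*}e_{ce^{is}u(t)}(z)\,g(t)&\Re(w(t)\bar z)\,F_1(z)\,dt\\
&=-\frac i{2c}\,g(0)\Re(e^{-is}w(0))\,F_1+O(r^{-23/10})
\end{split}
\end{equation}
if $|u(t_*)|\geq C\kappa$ with $C$ large, and that the left side is $O(r^{-2})$ in any case.

Because of $P$, we may insert a smooth cutoff $\chi_1(t)$ at scale $\kappa$, equal to one where $|cu(t)|\leq2\kappa$ and supported where $|u(t)|<C\kappa$. Since $u(t)=-2i\sin(t/2)e^{it/2}$, the angular average of the integral is
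\[
-i|z|F_1\int_0^{t_*}\chi_1(t)g(t)\Re\bigl(e^{-is-it/2}w(t)\bigr)\,J_1\bigl(4c|z|\sin\tfrac t2\bigr)\,dt ,
\]
with $J_1$ the Bessel function. Integrate by parts using $J_1=-J_0'$. On the support of $\chi_1$, the function $\cos(t/2)$ stays away from zero. The endpoint $t=0$ gives the main term of \eqref{Bessel}. The other endpoint gives zero if $|u(t_*)|\geq C\kappa$, and at most $Cr^{-2}$ otherwise. Since $|J_0(y)|\leq C(1+|y|)^{-1/2}$, the remaining integral is at most $Cr^{-2}(r\kappa)^{-1/2}$. Finally, $PF_1-F_1$ is negligible. This proves \eqref{Bessel}.

By \eqref{inner} and Taylor's formula,
\begin{equation}\label{innerF}
C_t\Psi_\tau F=i\sum_ce_{cu(t)}\bigl[2c\Re\bigl((u-u(t))\bar z\bigr)F_1+O(r^{-2})\bigr]h_c(t).
\end{equation}
The error bound also holds for derivatives in $t$. By Lemma \ref{lem-osc}, the error contributes $O(r^{-5/2})$ to $K_1F$. Thus \eqref{Bessel} gives
\[
\Pi K_1F=\sum_c\langle h_c\rangle\,\Re u\;F_1+O(r^{-23/10}),
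\]
which is the first assertion.

Apply a second commutator to \eqref{innerF}. Put $k_i=c_iu(t_i)$ and $\phi=\Im(k_2\bar k_1)$. Up to $O(r^{-3})$, the symbol $K_2F$ is the sum over $c_1,c_2$ of
\begin{align*}
-2c_2F_1\int_{t_1<t_2}&e_{k_1+k_2}(z)\Re\bigl((u-u(t_2))\bar z\bigr)\\
&\times\bigl\langle e^{-i\phi}h_{c_1}(t_1)h_{c_2}(t_2)-e^{i\phi}h_{c_2}(t_2)h_{c_1}(t_1)\bigr\rangle\,dt_1dt_2 .
\end{align*}

Suppose first that $c_2=-c_1=c$. Then $k_1+k_2=ce^{it_1}u(t_2-t_1)$. Apply \eqref{Bessel} for fixed $t_1$. The values with $|u(\tau-t_1)|<C\kappa$ have measure at most $C'\kappa$. The average of this term is therefore
\[
iF_1\int_0^\tau\Re\bigl(e^{-it}(u-u(t))\bigr)\,\bigl\langle[h_{-c}(t),h_c(t)]\bigr\rangle\,dt+O(r^{-23/10}).
\]
The main terms for $c$ and $-c$ cancel.

Now suppose that $c_1+c_2\neq0$. Only times with $|k_1+k_2|\leq2\kappa$ contribute. We have $|k_2-c_2|=|c_2|$ and
\[
|k_1+c_2|^2-c_2^2=c_1(c_1+c_2)|u(t_1)|^2 .
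\]
By this identity and its symmetric version, we may restrict both integrations to $I=\{t:|u(t)|\leq C\kappa^{1/2}\}$. In the sector $|\cos\psi|\leq2C\kappa^{1/2}$, the restricted term is $\lesssim r^{-2}$ by Lemma \ref{lem-osc}(b). Outside it, Lemma \ref{lem-osc}(a) in $t_1$ gives the bound $C'|I|r^{-2}/|\cos\psi|$. The angular mean is thus $\lesssim r^{-2}\kappa^{1/2}=r^{-11/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Lemmas \ref{lem-size}, \ref{lem-average} and \ref{lem-first} give
\[
(\Phi-1)F\approx\Pi K_1F+(\Phi_0-1)F+K_2F+K_1G_1 .
\]
The last three terms are $O(r^{-2})$ and have bounded frequencies. By Lemma \ref{lem-average} we may apply $\Pi$ to each. Taylor's formula gives
\[
\Pi(\Phi_0-1)F=V|u|^2\,\partial_z\partial_{\bar z}F+O(r^{-3}).
\]
Now $V|u|^2=a$ and $a-Q(1-\cos\tau)=a\nu$. By Lemmas \ref{lem-first} and \ref{lem-drift}, there is a corrector $G$ with
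\begin{equation}\label{symbol-key}
(\Phi-1)(F+G)=r^{-2}(\cA f)(|z|^2/r^2)+O(r^{-41/20}).
\end{equation}
We may replace $G$ by its real part.

If $\langle D\rangle\neq0$, conjugate $H$ by $W(\langle D\rangle)$. This replaces $D$ by $D-\langle D\rangle$ and adds a function of $D$ to $h$, so $V$ and $Q$ do not change. It translates symbols by a fixed amount. Such a translation changes $F$ by a corrector, and changes the main term of \eqref{symbol-key} by $O(r^{-3})$. Hence \eqref{symbol-key} holds in general.

Set $X_R=\Op(F+G)$ and apply Lemma \ref{lem-quant}.
\end{proof}

\subsection{Invariant states and photon statistics}

\begin{lemma}\label{lem-tail}
If an invariant state $\omega$ has infinite rank, then $\nu<0$ and $\omega$ satisfies \eqref{tail}.
\end{lemma}

\begin{proof}
\emph{Step 1: the tail does not decay faster than every power.} Choose a smooth nondecreasing $f$ that vanishes on $[0,\frac23]$, equals $\exp(-M/(y-\frac23))$ on $(\frac23,2]$, and is constant on $[3,\infty)$. For $M$ large,
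\[
\cA f\geq af-C\,\mathbf 1_{[2,\infty)} .
\]
For an arbitrary initial state put
\[
\pi(R)=\sup_n\omega_n(N\geq R),\qquad x_n=\omega_n(X_R),\qquad e=R^{-\theta}\pi(R/2)+R^{-L}.
\]
Proposition \ref{prop-key} gives
\[
R(x_{n+1}-x_n)\geq ax_n-C\pi(2R)-C_Le .
\]
If the right side were positive for one $n$, then $x_n$ would tend to infinity. This is impossible since $X_R$ is bounded. Also $\sup_nx_n\geq f(1)\pi(R)-C_Le$. Therefore
\[
\pi(2R)\geq2c_*\pi(R)-C_L\bigl(R^{-\theta}\pi(R/2)+R^{-L}\bigr),
\]
with $0<c_*<1$ independent of $L$, and with all constants independent of the initial state.

Fix $L$ with $2^{-L}<c_*$, and then fix $R_0$ large. If $\pi(R_0)=1$, induction on $j$ gives $\pi(2^{j+1}R_0)\geq c_*\pi(2^jR_0)$. Hence $\pi(2^jR_0)\geq c_*^j$.

Since $\omega$ has infinite rank, some finite linear combination $\xi$ of its eigenvectors with positive eigenvalues is a unit vector orthogonal to the subspace $N<R_0$. Start from $|\xi\rangle\langle\xi|$. This state is at most $C\omega$, and by invariance so are all its iterates. Thus $\omega(N\geq2^jR_0)\geq c_*^j/C$.

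\emph{Step 2: the asymptotics.} For real $g\in C_c^\infty(0,\infty)$ let $I_j(g)=2^{-j\nu}\omega(g(N/2^j))$. Note that $\cA f=ay^{1-\nu}(y^\nu f')'$. So if $\int g\,y^{\nu-1}dy=0$, then $g=\cA f$ with $f'$ compactly supported. Invariance and Proposition \ref{prop-key} then give
\begin{equation}\label{stationary}
|I_j(g)|\leq C_L\bigl(2^{-j(\theta+\nu)}\omega(N\in2^jJ)+2^{-jL}\bigr),
\end{equation}
where $J\subset(0,\infty)$ is a compact interval depending on $g$.

Fix $g_0\geq0$, positive on $[1,2]$, with $\int g_0\,y^{\nu-1}dy=1$. Put $M_j=I_j(g_0)$. Taking $g=2^{-\nu}g_0(\cdot/2)-g_0$ in \eqref{stationary} yields, for a fixed $i_0$,
\[
|M_{j+1}-M_j|\leq C_L\Bigl(2^{-j\theta}\sum_{|i|\leq i_0}M_{j+i}+2^{-jL}\Bigr).
\]
Initially $M_j\leq C2^{j|\nu|}$. Each use of the last inequality lowers a positive growth exponent by at least $\theta/2$, or shows that $M_j$ is bounded. Hence $M_j$ is bounded, and it converges to some $M_\infty\geq0$.

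If $M_\infty=0$, sum the inequality from $j$ to infinity and iterate. This shows that $M_j$ decays faster than every power of $2^{-j}$, contrary to Step 1. So $M_\infty>0$.

By \eqref{stationary}, $I_j(g)\to M_\infty\int g\,y^{\nu-1}dy$ for every $g\in C_c^\infty(0,\infty)$. In particular $\omega(2^j\leq N<2^{j+1})$ is comparable to $2^{j\nu}$ for large $j$, which forces $\nu<0$. Summing over dyadic intervals gives
\[
2^{-j\nu}\omega(N\geq2^js)\to M_\infty s^\nu/|\nu|,\qquad1\leq s\leq2 .
\]
By monotonicity the convergence is uniform in $s$. This proves \eqref{tail}.
\end{proof}

Weyl operators with bounded argument are uniformly bounded on the domain of each power of $N$. By \eqref{rigid-U} and the Dyson series, $\cL$ therefore preserves finiteness of every moment of $N$.

\begin{lemma}\label{lem-moments}
Let $k\geq1$ be real and $\eta>0$. There are constants $R_0,C_\eta$ and an affine functional $v$ on the states with $\omega(N^k)<\infty$ such that
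\begin{gather*}
|v(\omega)-\omega(N^k)|\leq\eta\,\omega(N^k)+C_\eta,\\
\bigl|v(\cL\omega)-v(\omega)-ak(k-1+\nu)\,\omega(N^{k-1})\bigr|\leq\eta\,\omega(N^{k-1})+C_\eta\,\omega(N\leq R_0).
\end{gather*}
\end{lemma}

\begin{proof}
Choose a smooth $\zeta\geq0$ supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\zeta(y/2^j)=1$ for $y>0$. Apply Proposition \ref{prop-key} to $f(y)=y^k\zeta(y)$, and put
\[
v(\omega)=\sum_{R=2^j\geq R_0}R^k\,\omega(X_R),
\]
where $R_0$ is a large power of two. For $y>R_0$,
\[
\sum_RR^kf(y/R)=y^k,\qquad\sum_RR^{k-1}(\cA f)(y/R)=ak(k-1+\nu)y^{k-1}.
\]
The error terms in the two estimates sum to at most $CR_0^{-\theta}(N^k+1)$ and $CR_0^{-\theta}(N^{k-1}+1)$, respectively. Take $R_0$ large.
\end{proof}

The next lemma is the only step in the proof of Theorem \ref{thm-main} that needs (A2) and faithfulness. Its last part adapts an argument of Frigerio \cite{Fr}.

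\begin{lemma}\label{lem-mixing}
Let $\rho$ be faithful and let {\rm(A2)} hold. If an invariant state $\omega$ exists, it is faithful, and every initial state converges to it in trace norm.
\end{lemma}

\begin{proof}
We first show that a bounded cavity operator $X$ is scalar if all the operators $U^{-n}(X\otimes1)U^n$, $n\geq0$, act trivially on the atom.

Let $\mu$ be a difference of eigenvalues of $H$. The Ces\`aro means of $e^{-in\tau\mu}U^{-n}(X\otimes1)U^n$ converge weakly to an operator $X_\mu\otimes1$. By (A2), it consists of exactly those matrix elements of $X\otimes1$ that connect energies differing by $\mu$. Thus $e^{itH}X_\mu e^{-itH}=e^{it\mu}X_\mu$. It follows that $X_\mu$ preserves the domain of $N$, and that on this domain
\[
([N,X_\mu]-\mu X_\mu)\otimes1+[x,X_\mu]\otimes D=0 .
\]
Since $D$ is not scalar, both coefficients vanish. So $X_\mu$ commutes with $x$ and with all $e^{itN}xe^{-itN}$, and is scalar. Hence $X_\mu=0$ for $\mu\neq0$, and $X=X_0$ is scalar.

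Let $S$ be the support of $\omega$. Invariance and faithfulness of $\rho$ give $U(S\otimes\C^d)\subset S\otimes\C^d$. As $U$ has pure point spectrum, $U^{-1}$ is a strong limit of positive powers of $U$. So the projection onto $S\otimes\C^d$ commutes with $U$. By the previous paragraph it is the identity, and $\omega$ is faithful.

For $m\geq1$ consider the quadratic form
\[
q_m(A)=\omega(A^*A)-\omega\bigl(\Phi^m(A)^*\Phi^m(A)\bigr).
\]
By the Schwarz inequality $0\leq q_m(A)\leq\omega(A^*A)$. Hence $q_m$ is weak$^*$ lower semicontinuous on bounded sets. The sequence $\omega(\Phi^n(A)^*\Phi^n(A))$ decreases, so $q_m(\Phi^nA)\to0$. Every weak$^*$ limit point $X$ of $\Phi^nA$ thus has $q_m(X)=0$ for all $m$. Consequently $q_1(\Phi^mX)=0$ for all $m\geq0$. Now
\[
q_1(Y)=(\omega\otimes\rho)\bigl(|U^*(Y\otimes1)U-\Phi(Y)\otimes1|^2\bigr),
\]
and $\omega\otimes\rho$ is faithful. Therefore $U^{-m}(X\otimes1)U^m=\Phi^m(X)\otimes1$ for all $m$, and $X$ is scalar. By invariance $X=\omega(A)1$.

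So $\omega_n(A)\to\omega(A)$ for all bounded $A$. Weak convergence of density matrices to a density matrix implies convergence in trace norm \cite{DA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\bar\omega_n=n^{-1}\sum_{m<n}\omega_m$. The map $\Phi$ preserves compact operators. So every limit point of $\bar\omega_n$, as a functional on the compact operators, is an invariant positive trace-class operator.

Let $\nu<0$. Start from the vacuum, and use Lemma \ref{lem-moments} with $k=1$ and $\eta$ small. Then $v(\omega_n)$ is bounded below, and
\[
v(\omega_{n+1})-v(\omega_n)\leq-\tfrac12a|\nu|+C\,\omega_n(N\leq R_0).
\]
Hence $\liminf\bar\omega_n(N\leq R_0)>0$, and an invariant state exists. Lemmas \ref{lem-mixing} and \ref{lem-tail} complete the proof of (i).

Let $\nu\geq0$. By the same two lemmas there is no invariant state. Thus $\bar\omega_n(N\leq R_0)\to0$ for every $R_0$. We prove \eqref{moments} by induction on $k$, starting with the trivial case $k=0$. Suppose $n^{1-k}\omega_n(N^{k-1})\to m_{k-1}$. Summing the second estimate of Lemma \ref{lem-moments} gives
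\[
\limsup_{n\to\infty}\bigl|n^{-k}v(\omega_n)-a(k-1+\nu)m_{k-1}\bigr|\leq\eta\,m_{k-1}.
\]
Use the first estimate and let $\eta\to0$. This gives $m_k=a(k-1+\nu)m_{k-1}$.

The law $\Gamma_\nu$ is determined by the moments in \eqref{moments}. Convergence in law follows for initial states with all moments finite. Such states are dense and $\cL$ is a trace-norm contraction, so it follows for all initial states.
\end{proof}

For pure atoms, and again in Section \ref{sec-entropy}, we need the fact that
\begin{equation}\label{compact}
U-e^{-i\tau H_0}\quad\text{is compact.}
\end{equation}
Indeed, let $Y(t)$ be the integral of \eqref{interaction} over $[0,t]$. By Lemma \ref{lem-osc}(a), its symbol tends to zero at infinity with all derivatives, so $Y(t)$ is compact. The operator $\Omega(t)=e^{itH_0}e^{-itH}$ satisfies $\Omega(\tau)-1=-i\int_0^\tau Y'(t)\Omega(t)\,dt$. An integration by parts proves \eqref{compact}.

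\begin{proof}[Proof of Theorem \ref{thm-pure}]
By Lemma \ref{lem-tail} and the preceding proof, it suffices to exclude invariant states of finite rank $m$. We do this for each $m$, outside a discrete set of $E$.

Drop the constant $E/2$ from $h$, so that $h_0=0$. Write $\rho=|\xi\rangle\langle\xi|$, and let $\xi_\pm$ be the eigenvectors of $\sigma^x$. The Kraus operators $M_\pm(E)=\langle\xi_\pm|U|\xi\rangle$ are entire in $E$. By \eqref{compact}, they differ from $M_\pm(0)$ by compact operators. They leave the support $S$ of an invariant state invariant.

Choose distinct words $w_1,\dots,w_{m^2+1}$ of equal length in $M_+,M_-$, and put
\[
A(E)=\sum_{\pi}\operatorname{sgn}(\pi)\,w_{\pi(1)}\cdots w_{\pi(m^2+1)},
\]
the sum being over all permutations. If $\dim S=m$, the restrictions of the $w_i$ to $S$ are linearly dependent. Hence $A(E)$ vanishes on $S$. So does
\[
Z_n(E)=\Phi^n\bigl(A(E)^*A(E)\bigr)=\sum_{|w|=n}w^*A(E)^*A(E)\,w .
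\]

At $E=0$, by \eqref{rigid-U}, a word of length $L$ is a nonzero multiple of
\[
e^{-iL\tau N}\,W\Bigl(\lambda u\sum_{j=0}^{L-1}\pm e^{ij\tau}\Bigr).
\]
Distinct words give distinct displacements, because $e^{i\tau}$ is transcendental. Thus $A(0)^*A(0)$ is a positive constant plus a finite combination of $W(k)$ with $k\neq0$. At $E=0$ we have $\Phi=\Phi_0$. By Lemma \ref{lem-rigid}, $Z_n(0)$ is invertible for some $n$.

The function $Z_n(E)$ extends from real $E$ to an entire function, and $Z_n(E)-Z_n(0)$ is compact. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $Z_n(E)$ is invertible outside a discrete set. For such $E$ there is no invariant state of rank $m$.
\end{proof}

\section{The Open Cavity: Weak Leaking}\label{sec-open}

On Weyl symbols the damping is the Ornstein--Uhlenbeck operator
\[
\cD=-\tfrac12(z\partial_z+\bar z\partial_{\bar z})+(n_{\rm e}+\tfrac12)\partial_z\partial_{\bar z}.
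\]
For $h=0$, the semigroup $T^\gamma_t$ acts on each block $P_j\,\cdot\,P_l$ by a Gaussian convolution, an affine substitution and multiplication by a plane wave. The bounded term $h$ is added by a Dyson series. Hence $T_t^\gamma$ and its predual preserve Schwartz symbols and are differentiable on them. This justifies the computations below.

\begin{lemma}\label{lem-open-key}
The operators $X_R=\Op(F+G)$ of Proposition \ref{prop-key} satisfy, uniformly for $0<\gamma\leq R^{-1/3}$,
\[
R\bigl(\Phi_\gamma(X_R)-X_R\bigr)=\bigl(\cA f-\gamma\tau R\,yf'\bigr)(N/R)+(1+\gamma R)\,\cO(R^{-\theta}).
\]
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(0,\infty)$ be real. The generator $i[H,\cdot]+\gamma\cD$ maps $g(|z|^2/R)$ to a symbol of size $r^{-1}+\gamma$, localized on the support of $g$. By Lemma \ref{lem-quant}, for $t\leq\tau$ the difference $T_t^\gamma g(N/R)-g(N/R)$ is a sum of terms $T_s^\gamma(\cO(R^{-1/4}))$, with $s=0$, $s=t$, or $s$ integrated over $[0,t]$.

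By positivity, each such term and its negative are bounded by $CR^{-1/4}T_s^\gamma g_1(N/R)+CR^{-L}$, where $g_1\geq0$ is a cutoff equal to one near the support of $g$. Repeat the argument $4L$ times, with nested cutoffs supported in a given neighbourhood of that support. The result is
\begin{equation}\label{propagation}
T_t^\gamma g(N/R)=g(N/R)+\cO(R^{-1/4}).
\end{equation}
In particular, $T_t^\gamma$ preserves the class $\cO(R^{-\theta})$.

Duhamel's formula reads
\[
T^\gamma_\tau X_R-T_\tau X_R=\gamma\int_0^\tau T^\gamma_{\tau-s}\,\cD\,T_sX_R\,ds .
\]
Lemma \ref{lem-size} and $\nabla G=O(r^{-3/2})$ give $\nabla(T_s(F+G)-F)=O(r^{-3/2})$. Therefore
\[
\cD\,T_s(F+G)=-(yf')(|z|^2/R)+O(r^{-1/2}),
\]
with a localized error. Now apply Lemma \ref{lem-quant}, \eqref{propagation} and Proposition \ref{prop-key}.
\end{proof}

\begin{lemma}\label{lem-apriori}
For $0<\gamma\leq1$ an invariant state of $\Phi_\gamma$ exists. Every such state satisfies $\omega^\gamma(N^k)\leq C_k\gamma^{-2k}$ for all $k\geq1$.
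\end{lemma}

\begin{proof}
By H\"older's inequality we may take $k$ to be an integer. The generator maps $(N+1)^k$ to a form bounded above by
\[
-\gamma k(N+1)^k+C(N+1)^{k-1/2}\leq-\tfrac\gamma2(N+1)^k+C'\gamma^{1-2k}.
\]
So along the orbit of a state with finitely many photons, the upper limit of the $k$-th moment is at most $C_k\gamma^{-2k}$. The Ces\`aro means of this orbit are precompact in trace norm, and their limit points are invariant.

Given any invariant state, approximate it within $\delta$ by a state with finitely many photons. The orbit of the latter stays within $\delta$ of the invariant state. Lower semicontinuity of moments gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-open}]
Take $f=y^k\zeta$ as in Lemma \ref{lem-moments}. Evaluate the identity of Lemma \ref{lem-open-key} in $\omega^\gamma$, multiply by $R^{k-1}$, and sum over dyadic $R\in[R_0,\gamma^{-3}]$. The left side vanishes. By Lemma \ref{lem-apriori}, the region $N>\gamma^{-3}/2$ contributes $o(1)$ to every moment as $\gamma\to0$. For each real $k\geq1$ and $\eta>0$, and $R_0$ large, we obtain
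\begin{equation}\label{open-moments}
\begin{split}
\bigl|ak(k-1+\nu)&\,\omega^\gamma(N^{k-1})-k\gamma\tau\,\omega^\gamma(N^k)\bigr|\\
&\leq\eta\,\omega^\gamma(N^{k-1}+\gamma N^k)+C_\eta\,\omega^\gamma(N\leq R_0)+o(1).
\end{split}
\end{equation}

By Duhamel's formula, $\|\Phi_\gamma A-\Phi A\|\to0$ when $A$ has a Schwartz symbol. So every limit point of $\omega^\gamma$ on the compact operators is invariant under $\cL$.

If $\nu\geq0$, all these limit points vanish by Theorem \ref{thm-main}. Hence $\omega^\gamma(N\leq R_0)\to0$. Induction in \eqref{open-moments} gives
\[
(\gamma\tau/a)^k\,\omega^\gamma(N^k)\to\nu(\nu+1)\cdots(\nu+k-1),
\]
which proves the assertions in this case.

If $\nu<0$, take $k=1+s$ with $0<s<-\nu$. The two terms on the left of \eqref{open-moments} then have the same sign. For small $\eta$ it follows that
\[
\omega^\gamma(N^s)+\gamma\,\omega^\gamma(N^{1+s})\leq C
\]
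as $\gamma\to0$. The first bound gives precompactness in trace norm, so $\omega^\gamma\to\omega_\infty$. The second gives $\gamma\,\omega^\gamma(N)\leq C\gamma^{s/(1+s)}\to0$.
\end{proof}

\section{Energy and Entropy Production}\label{sec-entropy}

We return to the ideal cavity and take thermal atoms, $\rho=e^{-\beta h}/\Tr e^{-\beta h}$ with $0<\beta<\infty$. The energy carried away by the $n$-th atom and the work spent on its passage are
\[
q_n=\omega_{n-1}\bigl(\langle U^*hU\rangle\bigr)-\langle h\rangle,\qquad w_n=q_n+\epsilon\bigl(\omega_n(N)-\omega_{n-1}(N)\bigr).
\]
We define the entropy produced in this passage as the relative entropy
\begin{equation}\label{entropy}
s_n=\operatorname{Ent}\bigl(U(\omega_{n-1}\otimes\rho)U^*\,\big|\,\omega_n\otimes\rho\bigr)=S(\omega_n)-S(\omega_{n-1})+\beta q_n\geq0,
\end{equation}
where $S$ is the von Neumann entropy.

\begin{theorem}
Let $\tau$ be admissible and $\omega_0(N^2)<\infty$. There is a number $\bar q$, independent of $\omega_0$, such that the Ces\`aro means of $q_n$, $w_n$ and $s_n$ converge to
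\[
\bar q,\qquad\bar q+\epsilon a\max(\nu,0),\qquad\beta\bar q,
\]
respectively. If $\nu\geq0$, then $\bar q=Q$. If $\nu<0$, then $\bar q>0$.
\end{theorem}

Thus the steady state produces entropy, although the beam has a single temperature.

\begin{proof}
Let $\nu\geq0$. By \eqref{interaction} and \eqref{compact},
\[
\langle U^*hU\rangle-\langle h\rangle=Q+\sum_c\langle h_c(\tau)\rangle W(cu)+\text{a compact operator}.
\]
The means $\bar\omega_n$ tend to zero on compact operators. By \eqref{compact}, $\Phi^mW(k)-\Phi_0^mW(k)$ is compact. Since $\bar\omega_n(\Phi^mA-A)\to0$, we get
\[
\limsup_n|\bar\omega_n(W(k))|\leq\|\Phi_0^mW(k)\|=|\varphi_m(k)|
\]
for every $m$. This modulus does not depend on $\langle D\rangle$, and it tends to zero for $k\neq0$ by Lemma \ref{lem-rigid}. Hence $\bar q=Q$. Also $\omega_n(N)/n\to a\nu$ by Theorem \ref{thm-main}.

Let $\nu<0$. Then $q_n$ converges, because $\omega_n\to\omega_\infty$. Apply Lemma \ref{lem-moments} with $k=1+s$, where $0<s<\min(1,-\nu)$. It gives $\omega_n(N^{1+s})\leq C(n+1)$, and so $\omega_n(N)/n\to0$.

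In both cases $S(\omega_n)\leq1+\log(1+\omega_n(N))=o(n)$. This proves the three limits.

It remains to prove $\bar q>0$ for $\nu<0$. By \eqref{tail}, $S(\omega_\infty)$ is finite. So $\beta\bar q$ is the relative entropy in \eqref{entropy} with both cavity states equal to $\omega_\infty$. If it vanished, $\omega_\infty\otimes\rho$ would commute with $U$, and by (A2) with $H$. Take the expectation of this commutation relation in an eigenvector of $D$ with eigenvalue $d_j$. As $[h,\rho]=0$ and $\rho$ is faithful, we find
\[
[N,\omega_\infty]+d_j[x,\omega_\infty]=0 .
\]
Two different values of $d_j$ show that $\omega_\infty$ commutes with $N$ and $x$. It is then scalar, which is impossible for a density matrix.
\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

The proof shows why $\nu$ has the form \eqref{a-nu}. In a strong field the dipole is nearly conserved during a passage. Every atom then acts, to leading order, as a rigid atom of \cite{NVZ}, and the field amplitude performs a planar random walk that adds $a$ photons per step on average. Atomic transitions contribute one further term, $-Q(1-\cos\epsilon\tau)/\epsilon$. The threshold is the point where the two balance.

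Our theorems concern the limit of large photon number. At weak coupling this regime is remote, so they do not conflict with the success of the rotating-wave approximation in micromaser experiments. They bear more directly on the strongly coupled devices considered in \cite{CRGFB}.

Several cases are not covered. We do not treat passage times that violate (A1), such as rational values of $\epsilon\tau/\pi$. We also exclude atoms prepared in an eigenstate of the dipole, for which $V=0$; the numerical runs displayed in \cite{CRGFB} for the ideal cavity use such a state. For pure atoms we have not proved uniqueness of the steady state. Rates of convergence, correlated beams and random arrival times are further natural problems.

\appendix

\section{Two Analytic Lemmas}

\subsection{From symbols to operator inequalities}

\begin{lemma}\label{lem-quant}
If a Hermitian symbol $B$ is localized and $O(r^{-s})$, then $\Op(B)=\cO(R^{-s'})$ for every $s'<s/2$. If $g$ is real and smooth with $\operatorname{supp}g'\subset\cK$, then
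\[
\Op\bigl(g(|z|^2/R)\bigr)=g(N/R)+\cO(R^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $|z\rangle=W(z)|0\rangle$ be the coherent states. The matrix element $\langle z|\Op(B)|z'\rangle$ is the integral of $B(w)$ against $\frac2\pi e^{-2|w-(z+z')/2|^2}$ and a plane wave of frequency $z-z'$. Integration by parts bounds it by
\[
C_L(1+|z-z'|)^{-L}\int\max_{|\alpha|\leq L}|\partial^\alpha B(w)|\,e^{-|w-(z+z')/2|^2}\,d^2w .
\]
Choose a neighbourhood $J'$ of $\cK$ with compact closure in the interior of $J\cap(0,\infty)$. The coherent-state resolution of the identity and the Schur test give
\[
\pm\Op(B)\leq CR^{-s'}\int\mathbf 1_{J'}(|z|^2/R)\,|z\rangle\langle z|\,\frac{d^2z}\pi+CR^{-L}.
\]
The operator $\int g(|z|^2/R)|z\rangle\langle z|\,d^2z/\pi$ is diagonal in the number basis. Its $n$-th eigenvalue is $\mathbb E\,g(Y_n/R)$, where $Y_n$ has law $\Gamma_{n+1}$. If $n/R\notin J$, then $\mathbb P(Y_n/R\in J')\leq Ce^{-c_0R}$. This proves the first assertion.

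For smooth $g$, the same concentration bound and $\operatorname{Var}Y_n=n+1$ show that this diagonal operator is $g(N/R)+\cO(R^{-1/2})$. Its Weyl symbol is a Gaussian average of $g(|z|^2/R)$, and differs from that function by a localized $O(r^{-2})$ symbol. The first assertion now gives the second.
\end{proof}

\subsection{Oscillatory integrals}

For $z=|z|e^{i\psi}$ one has
\[
e_{cu(t)}(z)=\exp\bigl(-2ic|z|(\sin\psi+\sin(t-\psi))\bigr).
\]

\begin{lemma}\label{lem-osc}
Let $|z|$ be comparable to $r\geq2$. Let $c,c_i$ be fixed nonzero real numbers, and let $I,I_i$ be subintervals of $[0,\tau]$. The following bounds are uniform in $\psi$ and in the intervals.

{\rm(a)} For $g\in C^1(I)$,
\[
\Bigl|\int_Ie_{cu(t)}(z)g(t)\,dt\Bigr|\leq C\,\frac{\sup_I|g|+\int_I|g'|}{r^{1/2}+r\inf_{t\in I}|\cos(t-\psi)|}.
\]

{\rm(b)} For $m=2,3$ and $g\in C^m([0,\tau]^m)$,
\[
\Bigl|\int_{t_1<\dots<t_m,\ t_i\in I_i}\ \prod_{i=1}^me_{c_iu(t_i)}(z)\,g(t)\,dt\Bigr|\leq C\,r^{-m/2}\log r\;\|g\|_{C^m}.
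\]
\end{lemma}

\begin{proof}
Part (a) follows from van der Corput's first and second derivative estimates \cite[Chapter VIII]{St}, after cutting $I$ at the points where $t-\psi\in\frac\pi4\mathbb Z$.

For (b), apply the fundamental theorem of calculus in each variable. This writes $g$ as a superposition of indicator functions of boxes, with total mass at most $C\|g\|_{C^m}$. So we may take $g=1$.

Say that a function on $[0,\tau]$ has \emph{type $s$} if it is the sum of two functions bounded by $Cr^{-s}$, the first a step function with boundedly many steps, the second of $L^1$ norm at most $Cr^{-s-1/2}\log r$. Types add under multiplication. By (a), the integral over an interval of a function of type $s$ against $e_{cu(t)}(z)$ is at most $Cr^{-s-1/2}\log r$.

The integrals of $e_{cu(\cdot)}(z)$ over $I\cap[0,t]$ and over $I\cap[t,\tau]$ have type $\frac12$ as functions of $t$. To see this, cut $[0,\tau]$ at the ends of $I$ and into pieces on which $|\cos(t-\psi)|$ is monotone. On each piece, subtract the value of the integral at the endpoint where $|\cos(t-\psi)|$ is largest. By (a), the difference is at most $C/(r^{1/2}+r|\cos(t-\psi)|)$, which has $L^1$ norm at most $Cr^{-1}\log r$.

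Now fix $t_2$ and integrate over $t_1$, and also over $t_3$ if $m=3$. The result has type $(m-1)/2$ as a function of $t_2$. Integration over $t_2$ completes the proof.
\end{proof}

\end{document}
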